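# Persistence of the Carter Constant and a Criterion for Photon Chaos in Quantum Improved Kerr Black Holes Embedded in Perfect Fluid Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when photon chaos can occur arbitrarily close to a nonextremal quantum improved Kerr black hole surrounded by perfect fluid dark matter (PFDM). The metric itself is separable, so the chaos recently reported for it is absent. For its deformations, which in general are not separable, we prove a dichotomy. If all spherical photon orbits are unstable, photon motion in any given compact shell remains exactly Liouville integrable under every sufficiently small stationary axisymmetric deformation. The Carter constant deforms smoothly, the entropy vanishes, and the boundary between capture and escape stays smooth. Otherwise, an arbitrarily small latitude-dependent change of the mass function creates a Smale horseshoe. The first alternative includes subextremal Kerr, and it holds for every spin and PFDM parameter once the horizon radius and the quantum parameter satisfy $r_+^2\ge2\tilde\omega$. The second holds on an open set of parameters.

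## I. Introduction

Light passing close to a black hole probes the region where both quantum gravity and the surrounding matter may leave a trace. Bonanno and Reuter [1] modelled quantum effects by a running Newton constant. Kala et al. [2] combined this prescription with PFDM in a rotating geometry. From Poincaré sections, Lyapunov indicators, Kolmogorov–Sinai (KS) entropy and weighted Birkhoff averages, they concluded that photon motion becomes chaotic as the quantum parameter $\tilde\omega$ and the PFDM parameter $\zeta$ grow.

Their metric, however, is of Gürses–Gürsey type [3], and its Hamilton–Jacobi equation separates as it does for Kerr [4,5]. The reported signals must therefore be transient or numerical. The corresponding observation for a rotating Weyl black hole was made in Ref. [6].

Separability does not settle the physical question, because it is fragile. It is generally lost when the quantum correction depends on latitude, as in the models of Eichhorn and Held [7]. Cunha et al. [8] found chaotic lensing near stable light rings, and Kostaros and Pappas [9] found it in the Hartle–Thorne spacetime. Berens et al. [10] followed an axisymmetric deformation of Kerr numerically. They saw chaos at a finite deformation and interpreted its onset through resonances and KAM theory.

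On the rigorous side, Wunsch and Zworski [11] and Dyatlov and Zworski [12] showed that the Kerr photon shell survives stationary perturbations as a manifold of finite smoothness. Xue [13] obtained KAM tori on it. These results concern the trapped rays, which have measure zero, and they do not supply a conserved quantity for the other rays.

In the present work we construct such a quantity, exactly and without separability, and we identify the precise condition under which chaos is excluded. The local construction adapts the hyperbolic normal forms of Moser [14] and Sternberg [15] (see also Ref. [16]) to the whole photon shell. Smooth integrals of scattering systems were built earlier by Gorni and Zampieri [17] and by Knauf and Taimanov [18]. Those of Ref. [18] degenerate on the trapped orbits and coexist with chaos, whereas ours is a smooth deformation of the Carter constant itself.

Section II introduces the geometry, and Section III states the main theorem. Section IV treats spherical photon orbits, and Section V treats the deformed photon shell. The deformed Carter constant is constructed in Section VI, and the entropy is computed in Section VII. Section VIII proves the converse, and Section IX concludes.

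## II. Quantum Improved Kerr Black Hole in PFDM and Its Deformations

With $G=1$, the metric $g_0$ of Ref. [2] is

$$
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\varphi-a\,dt\big]^2, \tag{1}
$$

where

$$
\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=r^2+a^2-2rm,\qquad m(r)=\frac{Mr^2}{r^2+\tilde\omega}-\frac{\zeta}{2}\ln\frac{r}{|\zeta|}. \tag{2}
$$

Here $M>0$, $a\ge0$, $\tilde\omega\ge0$ and $\zeta\in\mathbb R$, and the logarithmic term is absent when $\zeta=0$. We assume a nonextremal black hole: $\Delta$ has a largest positive zero $r_+$, with $\Delta'(r_+)>0$.

**Lemma 1.** For $r>r_+$,

$$
(r^2+2a^2)^2-4a^2\Delta=r\,(r^3+8a^2m)>0. \tag{3}
$$

*Proof.* If $\zeta\le0$, then $m$ is nondecreasing and $m(r_+)>0$, so $m>0$. It remains to treat $\zeta>0$ and $m(r)<0$. Then $r>\zeta$ and $2|m(r)|\le\zeta\ln(r/\zeta)\le r/e$. Since $2m'\ge-\zeta/r$,

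$$
a^2<2r_+m(r_+)<\zeta r_+\ln(r/r_+)\le\zeta r/e<r^2/e .
$$

Hence $8a^2|m|<4r^3/e^2<r^3$. ∎

Equation (3) gives $(r^2+a^2)^2>a^2\Delta$, so the slices of constant $t$ are spacelike.

Fix a compact shell $N=\{r_0\le r\le r_1\}$ with $r_0>r_+$. A *deformation* is a smooth family of metrics $g_\varepsilon$ on a neighbourhood of $N$ that reduces to (1) at $\varepsilon=0$ and is invariant under $\partial_t$ and $\partial_\varphi$. We assume no field equation, circularity or reflection symmetry.

The photon phase space $\mathcal P$ consists of the nonzero spatial momenta over $N$. Each lifts to a unique future-directed null momentum. Its energy $E_\varepsilon=-p_t$ is the Hamiltonian for evolution in $t$, and $L=p_\varphi$ is conserved. The quotient of $\mathcal P$ by rescalings of the momentum is compact, and compactness in $\mathcal P$ always refers to this quotient.

## III. Null Geodesics and the Main Result

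In Mino time $\tau$, null geodesics of $g_0$ lie on the zero level of

$$
H_0=\tfrac12\Sigma g_0^{\mu\nu}p_\mu p_\nu=\tfrac12(K-k),
$$

$$
K=p_\theta^2+\Big(\frac{L}{\sin\theta}-aE\sin\theta\Big)^2,\qquad k=\frac{P^2}{\Delta}-\Delta p_r^2, \tag{4}
$$

with $P=E(r^2+a^2)-aL$. The Carter constant $K$ is conserved for all parameter values, and

$$
\dot r^2=R(r)=P^2-K\Delta,\qquad \ddot r=\tfrac12R'(r). \tag{5}
$$

A *spherical orbit* has $R=R'=0$ at some $r>r_+$. It is *unstable* if $R''>0$ there.

We first locate the turning points. If $K=0$, then $R=E^2\Sigma^2$ has no zeros. If $K>0$, then $K=P^2/\Delta$ at a zero of $R$, while (4) gives $|E\Sigma-P|\le a\sqrt K$ for any latitude reached by the ray. Substituting into $R'=4rEP-K\Delta'$ yields

$$
\Big|\frac{\Sigma\Delta R'}{P^2}-(4r\Delta-\Sigma\Delta')\Big|\le4ar\sqrt\Delta. \tag{6}
$$

The expression $4r\Delta-\Sigma\Delta'$ is negative at $r_+$ and grows like $2r^3$. We can therefore enlarge $N$ so that, for every ray,

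$$
R'<0\ \text{ at zeros of }R\text{ in }(r_+,r_0],\qquad R'>0\ \text{ at zeros of }R\text{ in }[r_1,\infty). \tag{7}
$$

From now on $N$ is any shell satisfying (7).

**Theorem.** Let $g_0$ be a nonextremal black hole of the form (1)–(2).

**(I)** Suppose that all its spherical photon orbits are unstable. Then for every deformation and all sufficiently small $|\varepsilon|$ the following hold.

- **(a)** There is a function $K_\varepsilon$ on $\mathcal P$, jointly smooth in $\varepsilon$ and homogeneous of degree two in the momenta, such that
$$K_0=K,\qquad\{K_\varepsilon,E_\varepsilon\}=\{K_\varepsilon,L\}=0.$$
The integrals $E_\varepsilon,L,K_\varepsilon$ are independent on an open dense set of full measure.
- **(b)** The rays that stay in $N$ for all time form, at $E=1$, a smooth compact three-manifold made of invariant two-tori and finitely many light rings. Their topological and KS entropies vanish.
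- **(c)** The rays that stay in $N$ for all future time form a smooth hypersurface of $\mathcal P$.

Integrability, (b) and (c) also hold for every stationary axisymmetric metric in some $C^\infty$ neighbourhood of $g_0$.

**(II)** Suppose instead that some spherical orbit has $R''\le0$. Then there are arbitrarily $C^\infty$-small changes $m(r)\to m(r,\theta)$, reflection symmetric and supported in a fixed compact shell outside the horizon, for which the photon flow has a Smale horseshoe and positive topological entropy.

**(III)** Alternative (I) holds if $r_+^2\ge2\tilde\omega$, for every $a$ and $\zeta$. For $\zeta\le0$ it suffices that $r_+^2\ge\tilde\omega$, and for $\zeta=0$ it always holds. Alternative (II) holds on a nonempty open set of parameters.

## IV. Spherical Photon Orbits and Lyapunov Exponent

### A. Proof of part (III)

On a spherical orbit, $P^2=K\Delta$ and $4rEP=K\Delta'$. Substituting into $R''=4EP+8E^2r^2-K\Delta''$ gives

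$$
R''=\frac{KS}{2r\Delta},\qquad S=r\Delta'^2+2\Delta\Delta'-2r\Delta\Delta'',\qquad S'=3\Delta'^2-2r\Delta\Delta'''. \tag{8}
$$

Since $S(r_+)>0$, it is enough to show $S'>0$ for $r>r_+$. Put

$$
u=\frac{\tilde\omega}{r^2+\tilde\omega},\qquad s=\frac\zeta r,\qquad q=\frac{4Mu(1-u)}{r}.
$$

Differentiating (2), we find

$$
\Big(\frac\Delta r\Big)'=1+s-q-\frac{a^2}{r^2},\qquad \Delta''=2+s+(1-4u)q,\qquad r\Delta'''=-s+[24u(1-u)-3]\,q. \tag{9}
$$

Let $r_+^2\ge\tilde\omega$, so that $u\le\frac12$ outside the horizon. The function $r(1+s-q)=r+\zeta-4Mu(1-u)$ is then increasing, and by (9) it is positive at $r_+$. Thus $0\le q<1+s$ and $\Delta''\ge 2+s-q>1$.

Let $c(r)$ be the minimum of $\Delta''$ on $[r_+,r]$. Integrating $(\Delta'^2)'=2\Delta'\Delta''$ gives $\Delta'^2\ge2c\Delta$, and hence

$$
S'\ge2\Delta\,(3c-r\Delta''').
$$

If $\zeta\le0$, then $r\Delta'''\le-s+3q<3+2s\le3<3c$.

If $\zeta>0$ and $r_+^2\ge2\tilde\omega$, then $u\le\frac13$ and $\Delta''>(5+2s)/3$. As $s$ decreases with $r$, this gives $3c\ge5+2s$. On the other hand, $r\Delta'''\le-s+\frac73q<(7+4s)/3$. So $S'>0$ in both cases.

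For $\zeta=0$, the horizon conditions read $q=2u(1+a^2/r_+^2)$ and $q<1-a^2/r_+^2$. They force $u<\frac12$, that is, $r_+^2>\tilde\omega$.

For the last claim, write $R=\Delta(W^2-K)$ with $W=P/\sqrt\Delta$. Take $M=\tilde\omega=1$, $a=0$ and $0<\zeta\le1/100$. Then

$$
\frac{\Delta}{r^2}=\frac{(r-1)^2}{r^2+1}+\frac\zeta r\ln\frac r\zeta
$$

is positive for $r\ge\zeta$. On $(0,\zeta]$, the function $\Delta/r$ increases from $-\infty$ with positive derivative, by (9). So there is a nonextremal horizon with $r_+<\zeta$.

For $E=1$ and $L=0$, the function $W^{-2}=\Delta/r^4$ exceeds $1/20$ at $r=\frac12$ and at $r=2$. At $r=1$ it equals $\zeta\ln(1/\zeta)<1/20$. Hence $W$ has a local maximum in $(\frac12,2)$. Every $K>0$ is attainable when $L=0$, so this maximum is a spherical orbit with $R''\le0$. The inequalities are strict and persist under small changes of all parameters. This proves (III).

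### B. The undeformed photon shell

Through Section VII we assume the hypothesis of (I). Along a future-directed ray $P>0$, because $(r^2+a^2)\partial_t+a\partial_\varphi$ is timelike. Spherical orbits are thus strict minima of $W$ with $W=\sqrt K$.

At fixed $E$ and $L$, we can raise $K$ by increasing $|p_\theta|$. Consequently, for the constants of any ray, $W$ has no local maximum with $W\ge\sqrt K$. This has three consequences.

1. Spherical orbits have $E>0$. Otherwise $W$ would tend to $0$ or $-\infty$ at infinity and would have such a maximum.
2. A ray confined to $N$ for all time is spherical. Otherwise $W$ would have such a maximum between the extreme radii of the ray.
3. Each value of $L/E$ has at most one spherical radius, since two minima enclose such a maximum.

Set $E=1$. The spherical orbits form a compact set $T_0$. By the implicit function theorem, their radius $r_c(L)$ is smooth on a neighbourhood of the range of $L$. Put $\kappa(L)=W(r_c)^2$, and let $\lambda(L)=\sqrt{R''/2}>0$ be the Lyapunov exponent in Mino time.

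The quadratic part of $(\kappa-k)/2$ is $\frac12\Delta p_r^2-\lambda^2(r-r_c)^2/(2\Delta)$. An $L$-dependent affine canonical change of $(r,p_r)$ turns it into $\lambda xy$. This change is generated by functions of $(r,p_r,L)$, so it acts on $z\in T^*S^2$ only by rotations about the axis. In the canonical coordinates $(x,y,z)$,

$$
H_0=h_0(z)+\lambda(L)I,\qquad h_0=\frac{K-\kappa(L)}2,\qquad I=\frac{\kappa(L)-k}{2\lambda(L)}=xy+O_3. \tag{10}
$$

Here $O_n$ denotes a smooth function vanishing to order $n$ in $(x,y)$, and $T_0=\{x=y=h_0=0\}$.

We call a function *invariant* if it commutes with $L$. The functions $I$ and $k$ depend only on $(x,y,L)$. They therefore commute with each other and with every invariant function of $z$.

**Lemma 2.** $T_0$ is a regular level of $h_0$ on which rotations act freely. The critical set of $L|_{T_0}$ consists of finitely many circles, each a transversally nondegenerate maximum or minimum.

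*Proof.* If $dh_0=0$ at a point of $T_0$, the ray is tangent to $\partial_t$. Being null, it then has $E=0$, a contradiction. At the poles, $K>0$ makes the momentum in $T^*S^2$ nonzero. So the action is free there, and $dK,dL$ are independent.

Elsewhere, $dK$ and $dL$ are dependent only if $p_\theta=0$ and either $\theta=\pi/2$ or $|L|=a\sin^2\theta$. Suppose that $|L|\le a$ at such a point. Then $K\le\ell^2$, where $\ell=a-L\in[0,2a]$. The expression $r^2+a\ell-\ell\sqrt\Delta$ is linear in $\ell$, and it is positive at $\ell=0$ and, by (3), at $\ell=2a$. Thus $R>0$ everywhere, which is impossible.

The critical points are therefore equatorial, with $|L|>a$. Near them,

$$
K=(L-a)^2+p_\theta^2+\cos^2\theta\,\big(L^2/\sin^2\theta-a^2\big).
$$

The Hessian in $(\theta,p_\theta)$ is positive definite, and $\partial_Lh_0\ne0$ because $dh_0\neq0$. Solving $h_0=0$ for $L$ proves the claim. ∎

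## V. Lyapunov Indicators on the Deformed Photon Shell

Let $H_\varepsilon=\frac12\Sigma g_\varepsilon^{\mu\nu}p_\mu p_\nu$ at $E=1$, and write $X_F$ for the Hamiltonian vector field of $F$.

We use the theorem of Hirsch, Pugh and Shub [19, Theorem 4.1]; see also Fenichel [20]. A compact invariant $C^1$ manifold of a smooth flow is *$n$-normally hyperbolic* if its normal contraction and expansion dominate the $n$-th power of its tangential growth. The theorem states that such a manifold and its local stable and unstable manifolds are $C^n$. Moreover, every $C^n$-close flow has a $C^n$-close, $n$-normally hyperbolic invariant manifold, which is its largest invariant set in a fixed neighbourhood.

Near $T_0$, identify each level $\{H_\varepsilon=\mu\}$ equivariantly with $T_0\times D^2$, where $D^2$ is a disc in $(x,y)$. To work on a compact manifold without boundary, put $(\varepsilon,\mu)=\delta(\sin\sigma_1,\sin\sigma_2)$ and treat $\sigma\in\mathbb T^2$ as constants of motion. Denote the resulting flow by $\phi_\tau$.

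**Lemma 3.** Let $V$ be a compact $C^3$ invariant manifold of this flow. Suppose that it is fibred over $\mathbb T^2$ by rotation-invariant three-manifolds $T$, on which $L$ has the property in Lemma 2. Then for every $\eta>0$,

$$
\|D\phi_\tau|_V\|\le C_\eta e^{\eta|\tau|}. \tag{11}
$$

If $V$ is smooth, the same bound holds for the derivatives of each order.

*Proof.* Consider first a regular component of a level of $L|_T$. It is compact, since the critical circles are strict extrema. On it $X_H$ and $X_L$ are independent and commute. The linearized flow fixes these two vectors and preserves $dL$ and $d\sigma$. It is therefore block triangular with identity diagonal blocks.

On a critical circle, the linearized flow fixes $X_L$ and $d\sigma$. On the remaining two directions it preserves the definite Hessian of $L|_T$. The diagonal blocks are again bounded, so the growth is at most polynomial along every orbit.

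Given $\eta$, each point thus has a neighbourhood and a time $\tau>0$ with $\|D\phi_\tau\|<e^{\eta\tau}$ on that neighbourhood. A finite subcover and the chain rule give (11), and negative times are treated alike. Each higher derivative solves the linearized equation with a source polynomial in lower derivatives. Duhamel's formula and induction complete the proof. ∎

At $\delta=0$, the manifold $T_0\times\{0\}\times\mathbb T^2$ has normal rates $\pm\lambda$. By Lemma 3 it is $n$-normally hyperbolic for every $n$. For small $\delta$ it therefore persists as a $C^3$-close manifold $V$, which is rotation invariant by uniqueness.

Nondegenerate extrema on the surface $T_0/S^1$ are stable under $C^2$ perturbations, so Lemma 3 applies to $V$. Hence $V$ is itself $n$-normally hyperbolic for every $n$. It follows that **$V$ and its local stable and unstable manifolds are $C^\infty$ for one fixed $\delta$.**

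Let $T_{\varepsilon,\mu}$ be the fibres of $V$, and put $T_\varepsilon=T_{\varepsilon,0}$. For small $\varepsilon$, compactness forces all rays trapped in $N$ to lie near $T_0$. They are therefore exactly the rays of $T_\varepsilon$.

## VI. The Deformed Carter Constant

### A. Normal form along the shell

The union $\Gamma_\varepsilon=\bigcup_\mu T_{\varepsilon,\mu}$ is an invariant graph $x=x_\varepsilon(z)$, $y=y_\varepsilon(z)$. It is smooth in $\varepsilon$, and $x_0=y_0=0$. Set $\tilde x=x-x_\varepsilon$, $\tilde y=y-y_\varepsilon$ and

$$
\mathcal G_\varepsilon=\frac{\tilde x\,\partial_\varepsilon\tilde y-\tilde y\,\partial_\varepsilon\tilde x}{\{\tilde x,\tilde y\}}.
$$

The denominator is close to $1$. On $\Gamma_\varepsilon$ we have $\partial_\varepsilon\tilde x+\{\tilde x,\mathcal G_\varepsilon\}=0$, and likewise for $\tilde y$. The Hamiltonian flow of $\mathcal G_\varepsilon$, with $\varepsilon$ as time, thus carries $\Gamma_0$ to $\Gamma_\varepsilon$. After pulling back by it, $\Gamma_\varepsilon=\{x=y=0\}$, and $H_\varepsilon$ has no terms linear in $(x,y)$.

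The $(x,y)$ plane is symplectically orthogonal to $\Gamma_\varepsilon$, so the linearized flow preserves it. The tangent spaces of the stable and unstable manifolds cut it in two smooth invariant lines, which are the axes when $\varepsilon=0$. Two shears, generated by $z$-dependent multiples of $x^2$ and $y^2$, move these lines to the axes. We obtain

$$
H_\varepsilon=h_\varepsilon(z)+\lambda_\varepsilon(z)\,xy+O_3, \tag{12}
$$

with $\lambda_\varepsilon$ bounded below by a positive constant for small $\varepsilon$. All these transformations commute with rotations and equal the identity at $\varepsilon=0$. We now fix the range of $\varepsilon$ for the whole induction that follows.

Let $I(x,y,L)$ and $k(x,y,L)$ be the functions in (10), evaluated in the new coordinates. We claim that, for each $n\ge3$, further transformations of the same kind give

$$
H_\varepsilon=\sum_{2j<n}c_j(z,\varepsilon)I^j+O_n. \tag{13}
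$$

Here the $c_j$ are invariant, $c_0=h_\varepsilon$, $c_1=\lambda_\varepsilon$, and the remainder vanishes identically at $\varepsilon=0$. For $n=3$ this is (12).

Suppose that (13) holds, and let $\sum_{j+l=n}f_{jl}(z,\varepsilon)x^jy^l$ be the leading part of the remainder. A term with $j=l$ equals $f_{jj}I^j+O_{n+1}$ and joins the sum. To remove the others, take $\mathcal G=\sum_{j\ne l}\gamma_{jl}x^jy^l$. Its time-one map replaces $H_\varepsilon$ by $H_\varepsilon-\{\mathcal G,H_\varepsilon\}+O_{2n-2}$. Since $2n-2\ge n+1$, we need only solve

$$
X_{h_\varepsilon}\gamma_{jl}+(j-l)\lambda_\varepsilon\gamma_{jl}=f_{jl}. \tag{14}
$$

For $j>l$, a solution is

$$
\gamma_{jl}(z)=\int_{-\infty}^0\exp\Big[-(j-l)\int_\tau^0\lambda_\varepsilon(\phi_{\tau'}z)\,d\tau'\Big]f_{jl}(\phi_\tau z)\,d\tau. \tag{15}
$$

For $j<l$, replace the outer integral $\int_{-\infty}^0$ by $-\int_0^\infty$.

The weight decays exponentially. By Lemma 3, differentiation in $(z,\varepsilon)$ produces only subexponential factors. Hence $\gamma_{jl}$ is smooth and invariant, and it vanishes at $\varepsilon=0$. This proves the claim. No small divisors occur in (14), whether or not the motion on the shell is resonant.

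The sum in (13) commutes with $k$. Transporting $k$ back through the successive transformations gives invariant functions $k_n$ with

$$
\{k_n,H_\varepsilon\}=O_n,\qquad k_{n+1}-k_n=O_n,\qquad k_n|_{\varepsilon=0}=k.
$$

Borel's lemma provides a smooth invariant $\hat K_\varepsilon$ with $\hat K_\varepsilon-k_n=O_n$ for all $n$. Every correction term vanishes at $\varepsilon=0$, so we can take $\hat K_0=k$. The bracket $\{\hat K_\varepsilon,H_\varepsilon\}$ is then *flat* on $\Gamma_\varepsilon$, meaning that all its derivatives vanish there.

### B. Exact conservation

We return to $\mathcal P$ and include $\varepsilon$, in a small closed interval, as a constant coordinate. Let $X=X_{E_\varepsilon}$, with flow $\Phi_t$. Near the shell, $X$ is a positive multiple of $X_{H_\varepsilon}$ on the level $E_\varepsilon=1$.

Restrict $\hat K_\varepsilon$ to $H_\varepsilon=0$ and extend it with homogeneity two. Using a cutoff, interpolate to $K$ away from the shell, and call the result $\tilde K_\varepsilon$. Since $k=K$ on the undeformed null cone, $\tilde K_0=K$. The error

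$$
f=X\tilde K_\varepsilon
$$

vanishes at $\varepsilon=0$ and is flat on the trapped set $\mathcal T$, the cone over $\bigcup_\varepsilon T_\varepsilon$. We cut $f$ off in a thin collar of $\partial N$. This loses nothing, because we may start from a slightly larger shell.

Let $\mathcal W^s$ and $\mathcal W^u$ be the closed sets of rays that stay in $N$ for all future and all past times, respectively. Their intersection is $\mathcal T$. By (7), which persists on $\partial N$ for small $\varepsilon$, every ray leaving the interior of $N$ does so transversally.

Extend $x,y$ with homogeneity zero. Change them by $O_2$ so that the local stable and unstable manifolds are $\{x=0\}$ and $\{y=0\}$. In a small box $U=\{|x|,|y|\le\rho\}$ we then have

$$
Xx=\alpha_+x,\qquad Xy=-\alpha_-y,\qquad\alpha_\pm\ge\alpha>0. \tag{16}
$$

The compact set $\{|x|=\rho,\ y=0\}$ lies in $\mathcal W^u\setminus\mathcal T$, so a neighbourhood of it misses $\mathcal W^s$. By (16), every point close to $\mathcal T$ with $x\ne0$ flows into this neighbourhood. The same argument applies in reversed time. After shrinking $U$, we therefore have

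$$
\mathcal W^s\cap U=\{x=0\},\qquad\mathcal W^u\cap U=\{y=0\}. \tag{17}
$$

Choose a function $\psi$ of homogeneity zero, smooth off $\mathcal T$, that equals $0$ near $\mathcal W^s\setminus\mathcal T$ and $1$ near $\mathcal W^u\setminus\mathcal T$. Close to $\mathcal T$, let it depend only on $x^2/(x^2+y^2)$. Its derivatives grow only like powers of the inverse distance to $\mathcal T$. Thus $f_+=\psi f$ and $f_-=(1-\psi)f$ are smooth, and they are flat on $\mathcal W^s$ and $\mathcal W^u$, respectively. Define

$$
w_+=\int_0^\infty f_+\circ\Phi_{-t}\,dt,\qquad w_-=-\int_0^\infty f_-\circ\Phi_t\,dt, \tag{18}
$$

where each integrand is set to zero once the ray has left $N$. The integrands are smooth because the exit is transversal and $f$ vanishes near $\partial N$.

We now show that (18) converges with all derivatives. The compact set

$$
(\operatorname{supp}f_+\setminus\operatorname{int}U)\cup(U\cap\{|x|=\rho\})
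$$

misses $\mathcal W^s$, so all its points leave $N$ within some time $t_0$. Suppose that the first integrand is nonzero at a time $t>t_0$. The point at which $f_+$ is evaluated then stays in $N$ for a forward time $t$. It must therefore lie in $U$ and remain there until time $t-t_0$. By (16), it satisfies

$$
|x|\le\rho\,e^{-\alpha(t-t_0)}.
$$

Derivatives of $\Phi_{-t}$ of order $j$ are $O(e^{C_jt})$, whereas every derivative of $f_+$ is $O(|x|^n)$ for every $n$. Derivatives of the integrand of order $j$ are thus $O(e^{(C_j'-n\alpha)t})$ for every $n$. This proves that $w_+$ is smooth. Time reversal gives the same for $w_-$.

Since $Xw_\pm=f_\pm$, the function

$$
K_\varepsilon=\tilde K_\varepsilon-w_+-w_- \tag{19}
$$

is exactly conserved. It is homogeneous of degree two, and $K_0=K$. Averaging over rotations preserves these properties and gives $\{K_\varepsilon,L\}=0$.

It remains to check independence. At $\varepsilon=0$, the form $dE\wedge dL\wedge dK$ is real analytic on the connected space $\mathcal P$, and it is nonzero at off-axis points with $p_rp_\theta\ne0$. By compactness, its order of vanishing is uniformly bounded. The same bound then holds for small $\varepsilon$. A smooth function with no zeros of infinite order vanishes only on a closed set of measure zero. This proves (I)(a).

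## VII. Kolmogorov–Sinai Entropy and the Capture Boundary

The regular level components of $L$ on $T_\varepsilon$ are compact surfaces with two independent commuting vector fields, so they are tori. The critical circles are invariant orbits of the rotation group, so they are light rings.

The topological entropy of a smooth flow on a compact manifold is at most the dimension times the exponential growth rate of its derivative [21]. By (11), it vanishes on $T_\varepsilon$. It also vanishes after the smooth time change from $\tau$ to $t$.

After dividing out the scale of the momentum, every invariant probability measure in $N$ is supported on $T_\varepsilon$. The variational principle then gives $h_{\rm KS}=0$ for all such measures, which proves (I)(b). The positive exponent normal to the shell measures escape and produces no entropy.

Every point of $\mathcal W^s$ eventually enters $U$. By (17), $\mathcal W^s$ is locally the image of $\{x=0\}$ under a finite-time flow, which proves (I)(c). Its complement consists of two open sets, the rays that exit inward and those that exit outward. The boundary between capture and escape is therefore not fractal.

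Finally, suppose that the conclusions failed for a sequence of metrics converging to $g_0$ in $C^\infty$. Choose bump functions $\chi_n$ with disjoint supports and $\chi_n(1/n)=1$. For a subsequence $g^{(n)}$ that converges fast enough, $g_0+\sum_n\chi_n(\varepsilon)(g^{(n)}-g_0)$ is a smooth deformation. This contradicts what we have proved, and completes part (I).

## VIII. Detection of Chaos Using the Melnikov Integral

We now prove (II). Let a spherical orbit at $r_s$ have $R''(r_s)\le0$.

**Step 1: a multiple zero.** We claim that some ray has a potential $R$ on $(r_+,\infty)$ with one of two properties:

- (A) $R$ has a zero of order at least three.
- (B) $R$ has a double zero with $R''>0$, and $R>0$ between it and another zero.

If $R''(r_s)=0$, then (A) holds. Otherwise, fix an off-axis point of the orbit and consider the sphere of null directions there. Let $B$ be the set of directions for which $R$ is negative somewhere in $(r_+,r_s)$ and somewhere in $(r_s,\infty)$. This set is open and nonempty, and it omits the directions with $K=0$. It therefore has a boundary point outside $B$, whose potential we call $R_*$.

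For directions in $B$, the component of $\{R\ge0\}$ containing $r_s$ lies in $[r_0,r_1]$, by (7). Passing to a limit gives an interval $[r_a,r_b]\ni r_s$ on which $R_*\ge0$, with $R_*=0$ at both ends. Since the limiting direction is not in $B$, we also have $R_*\ge0$ beyond one end.

If $r_a<r_b$, that end is a multiple zero, which gives (A) or (B). If $r_a=r_b$, the maxima of $R$ on the shrinking intervals show that $R_*'(r_s)=0$ and $R_*''(r_s)\le0$. Nonnegativity on one side then forces $R_*''(r_s)=0$, which gives (A).

**Step 2: a homoclinic loop.** In case (A), let $R$ contain the factor $(r-r_c)^n$ with $n$ maximal. Near $r_c$, replace this factor by

$$
(r-r_c)^2\prod_{j=1}^{n-2}(r-r_c-\delta_j).
$$

Take the $\delta_j$ small, distinct and nonzero, with signs chosen to make the second derivative at $r_c$ positive.

In case (B), consider the second zero. If it is simple, no change is needed. If it is double, lower $R$ slightly near it. If it has higher order, case (A) applies.

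We obtain a function $\tilde R$, arbitrarily $C^\infty$-close to $R$, that is positive between a nondegenerate double zero and a simple zero $r_t$.

Next, change $L$ and $p_\theta$ slightly, so that $\tilde L\ne0$ and $\tilde K>0$ is a regular value of the polar Hamiltonian in (4). Then $\theta(\tau)$ is periodic and nonconstant. On a neighbourhood of the interval between the two zeros, set

$$
\tilde\Delta=\frac{\tilde P^2-\tilde R}{\tilde K},\qquad \tilde P=E(r^2+a^2)-a\tilde L,
$$

and interpolate to $\Delta$ outside. This is an arbitrarily small change of $m(r)$. The new metric is separable, and its radial motion has a saddle with a homoclinic loop $r(\tau)$, where $r(0)=r_t$.

**Step 3: splitting the loop.** In (1), replace $\tilde\Delta$ by $\tilde\Delta+\varepsilon\beta(r)\cos^2\theta$, where $\beta\ge0$ is a narrow bump centred at $r_t$. Formula (4) remains valid when $\Delta$ depends on $\theta$. The first-order change of the Hamiltonian is thus $\varepsilon v\cos^2\theta$, with

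$$
v=\tfrac12\beta\,\big(p_r^2+\tilde P^2/\tilde\Delta^2\big)\ge0.
$$

We apply the Melnikov theorem in the form given by Holmes and Marsden [22]. It concerns a sum of two systems with one degree of freedom, one having a homoclinic loop and the other a regular periodic orbit. If the integral of the perturbation along the combined motion has a nondegenerate critical point as a function of the relative phase, then the energy level contains a horseshoe for all small $\varepsilon\ne0$.

In our case this integral is

$$
\mathcal L(\tau_0)=\int_{-\infty}^{\infty}v(\tau)\cos^2\theta(\tau+\tau_0)\,d\tau. \tag{20}
$$

As the bump narrows, $v$ concentrates at $\tau=0$, and $\mathcal L/\int v\,d\tau$ converges to $\cos^2\theta(\tau_0)$ in $C^2$. At least one polar turning point lies off the equator, and there

$$
\frac{d^2}{d\tau^2}\cos^2\theta=-2\sin\theta\cos\theta\;\ddot\theta\ne0 .
$$

So $\mathcal L$ has a nondegenerate critical point for a sufficiently narrow bump. Fixing such a bump and taking $\varepsilon$ small produces a horseshoe on the null level, and hence positive topological entropy. This completes the proof of the theorem. ∎

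## IX. Conclusion and Discussion

The parameters $\tilde\omega$ and $\zeta$ do not generate photon chaos in the metric (1). They decide whether that metric can be made chaotic by an arbitrarily small stationary axisymmetric correction. This is possible exactly when a stable or marginally stable spherical photon orbit exists outside the horizon, which requires $r_+^2<2\tilde\omega$. For a Planck-sized quantum parameter, every macroscopic nonextremal black hole of the family therefore retains an exact third photon integral under all sufficiently small corrections of this kind.

Parts (I) and (II) used only the analyticity of $m$, the limits $m/r\to0$ and $m'\to0$, and inequality (3). They extend to any nonextremal Gürses–Gürsey black hole with these properties, including Kerr–Newman and the rotating Hayward and Bardeen metrics. For subextremal Kerr, part (I) shows that photon chaos along an axisymmetric deformation, of the kind studied in Ref. [10], has a strictly positive threshold, even near resonant orbits.

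The result has several limits. We have not computed the threshold, and it may depend on the shell. The integral $K_\varepsilon$ is smooth, but it need not be unique or polynomial in the momenta, so no Killing tensor is implied. The inequalities in part (III) are sufficient and are not claimed to be optimal. Extremal horizons, massive particles and non-axisymmetric deformations are not covered.
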